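\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ct}{\,{:}\,}

\title{Recovery of continuous domain piecewise constant images from random Fourier samples near the rate of innovation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many random Fourier samples determine a continuous domain piecewise constant image whose edges lie in the zero set of a function bandlimited to $\Lambda$. Such an image has $O(|\Lambda|)$ parameters. The existing guarantee for a sampling grid $\Gamma$ is governed by the rank of a lifted Toeplitz matrix, and asks for order $\sqrt{|\Lambda||\Gamma|}$ samples or more. We prove that $O(|\Lambda|(\kappa+\log^2|\Lambda|)\log|\Gamma|)$ uniformly random samples distinguish all images that are supported inside the field of view and whose edge polynomial has at most $\kappa$ irreducible factors. No incoherence, separation or smoothness is assumed. The grid size enters only through its logarithm, and in the generic case $\kappa=1$ the bound is optimal up to logarithmic factors. We also show that rank minimization cannot attain it. The proof rests on a second sampling theorem: a block of at most $25|\Lambda|$ Fourier coefficients, placed anywhere in the frequency plane, yields the image by linear algebra, even if the edges have crossings and corners. For random samples our guarantee is one of uniqueness, and we do not give a polynomial-time decoder.
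\end{abstract}

\section{Introduction}

A signal described by finitely many parameters should be recoverable from a comparable number of Fourier samples. For sums of Diracs this expectation is met. Prony's method and the finite rate of innovation framework \cite{vmb} use two consecutive samples per Dirac. If the samples are drawn at random from a large grid, a polylogarithmic number per Dirac suffices under separation or incoherence assumptions \cite{tang,chenchi}.

Images are harder, because their singularities fill curves. Pan, Blu and Dragotti \cite{pan} proposed to model these curves as zero sets of trigonometric polynomials. Ongie and Jacob \cite{oj} showed that a piecewise constant image of this type, with edge bandwidth $\Lambda$ and disjoint edge curves, can be recovered from its low-pass samples in $3\Lambda$. They conjectured that the result extends to arbitrarily intersecting edges. Ongie, Biswas and Jacob \cite{obj} then considered samples drawn at random from a grid $\Gamma$, and recovered the missing ones by low-rank completion of a lifted Toeplitz matrix. Their aim was a sample count proportional to $|\Lambda|$. However, for curves the rank of the lifted matrix is much larger than the number of parameters. Their bound is at least of order $\sqrt{|\Lambda||\Gamma|}$, and it carries an incoherence factor that grows as the regions shrink. They closed by asking which other sampling distributions work, and which is best.

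The present paper shows that the polynomial dependence on $|\Gamma|$ and the incoherence factor are not intrinsic to the problem. We consider images supported inside the field of view whose edge polynomial has at most $\kappa$ irreducible factors. Our main result is that
\[
O\big(|\Lambda|\,(\kappa+\log^2|\Lambda|)\log|\Gamma|\big)
\]
random samples distinguish all such images at once. A generic edge polynomial has $\kappa=1$, and then the bound matches a lower bound of order $|\Lambda|\log|\Lambda|$ up to logarithmic factors. For square $\Lambda$ one always has $\kappa=O(|\Lambda|^{1/2})$. Thus, for any fixed bandwidth, the number of samples needed on an $N\times N$ grid drops from order $N$ to order $\log N$. This is out of reach for exact rank minimization, which we show can fail with order $\sqrt{|\Lambda||\Gamma|}$ samples.

The proof has two parts. We first show that the Fourier coefficients of a nonzero image cannot vanish on any translate of $4\Lambda$, and that the annihilating filter method succeeds on every translate of $5\Lambda$. This holds for all edge singularities, so it answers the question of \cite{oj} on intersecting edges, with the constant $5$ in place of $3$. We then show that four such windows control the whole rectangle between them, up to $O(\kappa)$ unknowns. It follows that an image with few nonzero Fourier coefficients has a short description, and a random sampling set meets the spectral supports of all images.

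Other related results are of a different kind. Lasserre and Putinar \cite{lp} recover an algebraic boundary from low-order moments by a positivity argument, which has no analogue for a window away from the origin. Dimension counting gives uniqueness on algebraic models for generic linear measurements \cite{bgmv}, whereas coordinate sampling has been treated through coherence \cite{kt}. The results in \cite{kl,siegel} concern approximation rates rather than exact recovery. We use several known ideas. The complex derivative comes from \cite{pan}. Converting vanishing moments into a topological constraint is familiar from the polynomial moment problem \cite{pry}. The final counting step is a refinement of an $\varepsilon$-net argument \cite{hw}, and uses the zero-pattern bound of \cite{rbg}.

\subsection{Notation}
A \emph{rectangle} is a nonempty set $([a_1,b_1]\times[a_2,b_2])\cap\Z^2$. Throughout, $\Lambda$ is the rectangle $[-K_1,K_1]\times[-K_2,K_2]$ with integers $K_1,K_2\ge1$, and $t\Lambda$ is its $t$-fold Minkowski sum. We write $Q\ct R=\{k:k+R\subseteq Q\}$. Put $j=\sqrt{-1}$, $z=(e^{j2\pi x},e^{j2\pi y})$ and $z^k=z_1^{k_1}z_2^{k_2}$. The space $B_R$ of trigonometric polynomials bandlimited to $R$ is the span of $\{z^k:k\in R\}$. Divisibility and irreducibility refer to the ring of complex Laurent polynomials, in which monomials are units. For $\mu\ne0$, $\Lambda_\mu$ is the smallest rectangle containing the support of $\hat\mu$.

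\section{Background}

\subsection{Piecewise constant images with bandlimited edges}
We regard $[0,1]^2$ as a torus and identify functions that agree almost everywhere. Let $\cP_\Lambda$ be the set of complex functions that are constant on each connected component of $\{\mu\ne0\}$, for some nonzero $\mu\in B_\Lambda$. The Fourier coefficients of $f$ are $\hat f[k]=\int f z^{-k}\,dx\,dy$. The \emph{edge set} $E(f)$ is the support of $\nabla f$. It is a finite union of arcs in $\{\mu=0\}$. It may have corners, cusps and junctions, and it need not fill the zero set.

The \emph{minimal polynomial} $\mu_0$ of a nonconstant $f$ is the product of the distinct irreducible factors of $\mu$ that vanish on an arc of $E(f)$. We multiply it by a monomial so that $\mu_0\in B_\Lambda$. A trigonometric polynomial vanishes on $E(f)$ exactly when it is divisible by $\mu_0$.

Let $\cF_\Lambda$ consist of those $f\in\cP_\Lambda$ that vanish near the boundary of the square $[0,1]^2$. These are the images that fit inside the field of view. Let $\cF_{\Lambda,\kappa}$ consist of $0$ and those $f\in\cF_\Lambda$ whose minimal polynomial has at most $\kappa$ irreducible factors. Then
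\begin{equation}\label{eq:classes}
\cF_{\Lambda,\,2K_1+2K_2}=\cF_\Lambda,\qquad \cF_{\Lambda,\kappa}-\cF_{\Lambda,\kappa}\subseteq\cF_{2\Lambda,2\kappa}.
\end{equation}
The parameter $\kappa$ does not count regions. A single irreducible polynomial can bound order $|\Lambda|$ regions, as in Appendix C.

\subsection{Recovery by annihilating filters}
If $\mu$ vanishes on $E(f)$, then $\mu\nabla f=0$. Hence, on every rectangle $Q$, the array $v=\hat f|_Q$ satisfies the annihilation equations
\begin{equation}\label{eq:ann}
\sum_l\hat\mu[l]\,(k-l)\,v[k-l]=0\in\C^2\qquad\text{whenever }k-\Lambda_\mu\subseteq Q.
\end{equation}
Given a filter support $\Lambda_1$, the lifted matrix $\cT(v)$ maps the coefficients of $\mu\in B_{\Lambda_1}$ to the left-hand sides of \eqref{eq:ann}, for all $k$ with $k-\Lambda_1\subseteq Q$.

For an edge set of bandwidth exactly $\Lambda$, the guarantee of \cite{obj} for nuclear norm minimization asks for $c\,\rho\,c_s\,r\log^4|\Gamma|$ samples. Here $\rho\ge1$ is the incoherence, $c_s=|\Gamma|/|\Lambda_1|$, and $r=|\Lambda_1|-|\Lambda_1\ct\Lambda|$ is the rank of $\cT(\hat f)$ under the hypotheses of that paper. Suppose $\Lambda_1\supseteq\Lambda$ has size $\ell_1\times\ell_2$, and $\Gamma=\alpha\Lambda$ has size $n_1\times n_2$. Then
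\begin{equation}\label{eq:rank}
r\ge2K_1\ell_2,\qquad c_s\,r\ge 2K_1n_2,\qquad K_1n_2\ge\tfrac15\sqrt{|\Lambda||\Gamma|}.
\end{equation}
So no choice of filter removes the factor $\sqrt{|\Gamma|}$.

\section{Recovery from non-uniform Fourier samples}

Given the samples of $f\in\cF_{\Lambda,\kappa}$ on a set $\Omega$, we pose recovery directly in the model:
\begin{equation}\label{eq:rec}
\text{find } g\in\cF_{\Lambda,\kappa}\ \text{ such that }\ \hat g[k]=\hat f[k]\ \text{ for all }k\in\Omega.
\end{equation}
This problem is linear in the amplitudes and nonlinear in the $|\Lambda|$ coefficients of the edge polynomial. By \eqref{eq:classes}, it has a unique solution for every $f$ as soon as $\Omega$ meets the support of $\hat h$ for every nonzero $h\in\cF_{2\Lambda,2\kappa}$.

\subsection{Role of spectral gaps}
Our first theorem shows that these supports have no large holes.

\begin{thm}\label{thm:window}
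Let $f\in\cF_\Lambda$ and $k_0\in\Z^2$, or let $f\in\cP_\Lambda$ and $k_0=0$. If $\nu\in B_\Lambda$ and the Fourier coefficients of $\nu\nabla f$ vanish on $k_0+4\Lambda$, then $\nu$ vanishes on $E(f)$.
\end{thm}

The proof is in Appendix A.

\begin{cor}\label{cor:window}
Let $f$ and $k_0$ be as in Theorem \ref{thm:window}.
\begin{enumerate}
\item[(i)] If $\hat f$ vanishes on $k_0+4\Lambda$, then $f=0$.
\item[(ii)] If $f$ is nonconstant and $\cT(\hat f)$ is built from $k_0+5\Lambda$ with filter support $\Lambda$, then its nullspace consists exactly of the multiples of $\mu_0$ in $B_\Lambda$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), take $\nu=1$. Then $f$ is constant, and the constant is zero because of the support condition or because $\hat f[0]=0$. For (ii), $\cT(\hat f)\hat\nu$ lists the coefficients of $\nu\nabla f$ on $k_0+4\Lambda$, up to the factor $j2\pi$.
\end{proof}

Thus the two-step method of \cite{oj} recovers every $f\in\cF_\Lambda$ from any translate of $5\Lambda$. By (ii), a nullspace computation gives $\mu_0$. The image is a combination of the indicators of those components of $\{\mu_0\ne0\}$ whose closures avoid the boundary of the square. By (i), the linear system for their amplitudes has a unique solution. For $f\in\cP_\Lambda$ one uses the centered window and all components.

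\subsection{Main results}

\begin{thm}\label{thm:main}
There is a universal constant $c$ with the following property. Let $\Gamma$ be a translate of $\alpha\Lambda$, where $\alpha\ge8$ is an integer, and let $\kappa\ge1$. Let $\Omega$ consist of $m$ independent draws from a distribution on $\Z^2$ that gives mass at least $\theta/|\Gamma|$ to each point of $\Gamma$. If
\begin{equation}\label{eq:main}
\theta m\ \ge\ c\,|\Lambda|\,\big(\kappa+\log^2|\Lambda|\big)\log|\Gamma|,
\end{equation}
then, with probability at least $1-|\Gamma|^{-2}$, every $f\in\cF_{\Lambda,\kappa}$ is the unique solution of \eqref{eq:rec}.
\end{thm}

The proof is in Appendix B. Uniform sampling on $\Gamma$ is the case $\theta=1$. One draw of $\Omega$ serves all images, however small or close their regions are. The grid need not contain any low frequencies.

For $\kappa\le\log^2|\Lambda|$ the bound is $O(|\Lambda|\log^2|\Lambda|\log|\Gamma|)$. For $K_1=K_2$, \eqref{eq:classes} shows that $O(|\Lambda|^{3/2}\log|\Gamma|)$ samples suffice for the entire class $\cF_\Lambda$. The parameter $\theta$ covers variable density sampling. For example, on a centered square grid, a density proportional to $(1+\|k\|)^{-a}$ with fixed $0\le a<2$ has $\theta$ bounded below independently of the grid.

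\subsection{Limits on recovery}
The next result shows that the factor $|\Lambda|$ and a logarithm are necessary. It also shows that the support condition cannot be dropped, and that the rank of the lifted matrix does not single out the image in the regime of Theorem \ref{thm:main}.

\begin{prop}\label{prop:lower}
Put $n=K_1K_2\ge|\Lambda|/9$, and let $\Gamma=\alpha\Lambda$ have size $n_1\times n_2$.
\begin{enumerate}
\item[(a)] There is an $f\in\cF_{\Lambda,1}$ that is not the unique solution of \eqref{eq:rec} for any $\Omega$ with $|\Omega|<n$. If $\Omega$ consists of $m\le\frac14n\log n$ independent draws from any distribution, uniqueness fails for this $f$ with probability tending to $1$ as $n\to\infty$.
\item[(b)] If $\Omega$ consists of $m\le K_1n_2$ uniform draws from $\Gamma$, then with probability at least $1/2$ some nonzero $h\in\cP_\Lambda$ has $\hat h|_\Omega=0$.
\item[(c)] If $\Omega$ consists of $m\le K_1n_2/6$ uniform draws from $\Gamma$, then the following holds with probability at least $1-n_22^{-K_1}$. All data on $\Omega$ extend to an array $v$ on $\Gamma$ such that $\operatorname{rank}\cT(v)<r$ for every rectangular filter support $\Lambda_1\supseteq\Lambda$.
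\end{enumerate}
\end{prop}

The proof is in Appendix C. By (c) and \eqref{eq:rank}, once $K_1\ge2\log_2n_2$, exact rank minimization needs order $\sqrt{|\Lambda||\Gamma|}$ uniform samples to recover any image of lifted rank $r$.

Part (a) also identifies an optimal sampling strategy, up to constant factors. Among deterministic designs, any translate of $5\Lambda$ is optimal. Among independent random designs, the uniform distribution on such a translate is optimal, since $O(|\Lambda|\log|\Lambda|)$ draws cover it.

\section{Supports of the Fourier coefficients}

Corollary \ref{cor:window} shows that the support of $\hat h$ has density at least of order $1/|\Lambda|$. A direct $\varepsilon$-net argument would multiply the reciprocal of this density by the number of parameters, and could give no better than $|\Lambda|^2$ samples. The following lemmas avoid this loss by showing that sparse supports are rare.

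Let $Q$ be a rectangle containing a translate of $5\Lambda$. Its \emph{corner windows} $W_1,\dots,W_4$ are the translates of $5\Lambda$ inside $Q$ that contain a corner of $Q$.

\begin{lem}\label{lem:corner}
Let $\mu\in B_\Lambda$ be a product of $\kappa\ge1$ distinct irreducible factors. The space $V$ of arrays on $Q$ that satisfy \eqref{eq:ann} and vanish on the corner windows has dimension at most $3\kappa+1$.
\end{lem}

This bound does not depend on the size of $Q$ or on the singularities of the curve. It leads to the following count.

\begin{lem}\label{lem:count}
Consider the nonzero $h\in\cF_{\Lambda,\kappa}$ that have exactly $s$ nonzero Fourier coefficients in the corner windows of $Q$. They give rise to at most $|Q|^{50(s+\kappa)}$ distinct sets $Q\cap\operatorname{supp}\hat h$.
\end{lem}

The last lemma finds a rectangle on which $s$ is comparable to the density of the support.

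\begin{lem}\label{lem:nested}
Let $5\Lambda$ have size $w_1\times w_2$, and put $w=w_1w_2$ and $L=\lceil\log_2(16w)\rceil$. Let $\Gamma$ be a rectangle of size $n_1\times n_2$ with $n_i\ge4Lw_i$. Suppose $Y\subseteq\Gamma$ meets every translate of $5\Lambda$ in $\Gamma$. Then there is a rectangle $Q\subseteq\Gamma$, containing a translate of $5\Lambda$, such that
\[
\frac{|Y\cap Q|}{|\Gamma|}\ \ge\ \max\Big\{\frac1{16w},\ \frac{s}{128L^2w}\Big\},
\]
where $s$ is the number of points of $Y$ in the corner windows of $Q$.
\end{lem}

Lemma \ref{lem:corner} is proved in Appendix A, and Lemmas \ref{lem:count} and \ref{lem:nested} in Appendix B.

\section{Discussion}

For Diracs, the rank of the lifted matrix equals the number of Diracs, so rank is the right measure of complexity. For curves it is not. A multilayer distribution on a line, with arbitrary densities along the line, has small lifted rank and many free parameters. Such distributions are the competitors in Proposition \ref{prop:lower}(c). Their annihilating filters have repeated factors, whereas the minimal polynomial of an image is square-free. Lemma \ref{lem:corner} uses exactly this difference.

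The support condition also has a structural meaning. Edge curves that wind around the torus can carry measures whose Fourier coefficients vanish on an open cone. Stripes are the simplest example, and Lee--Yang curves are another \cite{ks,ak}. In the proof of Theorem \ref{thm:window}, a large spectral gap forces the edge arcs to cut a complex curve into two halves and to have nonzero winding. Edges inside the field of view cannot do this.

\section{Conclusion}

We showed that the number of random Fourier samples needed to determine a piecewise constant image grows at most logarithmically with the grid. When the edge polynomial has few factors, this number is the number of parameters, up to logarithms. We also showed that any window of $O(|\Lambda|)$ samples gives the image by linear algebra, whatever the singularities of its edges.

Three questions remain. Problem \eqref{eq:rec} is not convex, and we do not know a polynomial-time method that attains \eqref{eq:main} with uniform samples. Our results concern exact data and give no quantitative bound under noise. Finally, we do not know whether the term $\kappa$ in \eqref{eq:main} is necessary.

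\section{Appendix A: Window Bounds}

\subsection{Notation and preliminaries}
Let $\mu\in B_\Lambda$ be a product of $\kappa\ge1$ distinct irreducible factors. Let $C$ be its zero set in $(\C^*)^2$, and let $\bar C$ be the closure of $C$ in $X=\mathbb P^1\times\mathbb P^1$. The normalization $S$ of $\bar C$ is a disjoint union of compact connected Riemann surfaces $S_1,\dots,S_\kappa$, of genera $g_i$. Let $P\subset S$ be the finite set of zeros and poles of $z_1$ and $z_2$. It meets every $S_i$.

We identify finite sets with reduced divisors. For a divisor $G$, let $\cL(G)$ and $\cM(G)$ be the spaces of meromorphic functions and of meromorphic 1-forms whose divisor is at least $-G$. Put $G^+=\{\xi:G(\xi)\ge1\}$.

For a rectangle $R$, define a divisor supported on $P$ by
\[
D_R(\xi)=\max_{k\in R}\,(-\ord_\xi z^k).
\]
Then $D_{R+R'}=D_R+D_{R'}$, and elements of $B_R$ restrict to elements of $\cL(D_R)$. Let $\cO(R)$ be the line bundle on $X$ whose sections are $B_R$. It pulls back to $\cO(D_R)$ on $S$. It has nonnegative bidegree, and therefore no higher cohomology.

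Suppose the factor defining $S_i$ has bidegree $(a,b)$. Then $a\le2K_1$, $b\le2K_2$ and $g_i\le(a-1)(b-1)$. The functions $z_1,z_2$ have degrees $b,a$ on $S_i$. Hence
\begin{equation}\label{eq:delta}
\Delta_i:=\deg_{S_i}D_\Lambda=2K_1b+2K_2a\ \ge\ 2ab\ >\ 2g_i-2.
\end{equation}
An element of $B_{t\Lambda}$ that is not identically zero on $S_i$ has at most $t\Delta_i$ zeros on $S_i\setminus P$.

We extend $dx=dz_1/(j2\pi z_1)$ and $dy=dz_2/(j2\pi z_2)$ to $(\C^*)^2$, and set
\[
\partial=\partial_x+j\partial_y,\qquad\vartheta=dy-j\,dx,\qquad\chi=\partial\mu\in B_\Lambda.
\]
Then $\vartheta(\partial)=0$ and $dp\wedge\vartheta=(\partial p)\,dx\wedge dy$. On $S$, the form $\vartheta$ has a simple pole at every point of $P$ and no other poles. In particular it is nonzero on every $S_i$. So $\partial$ is not tangent to $C$ at a general point, and $\chi$ is not identically zero on any $S_i$. On the other hand, $\chi$ vanishes at every singular point of $C$.

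\subsection{Differential forms on the edge curve}
The next two lemmas are versions of the classical theory of adjoints and of pole reduction.

\begin{lem}\label{lem:adjoint}
Let $R$ be a rectangle. For every $\beta\in\cM(D_R+P)$ there is $p\in B_{R+\Lambda}$ with $\chi\beta=p\vartheta$ on $S$. For every $\phi\in\cL(D_R)$, the function $\chi\phi$ is the restriction of an element of $B_{R+\Lambda}$.
\end{lem}
\begin{proof}
Let $H$ be the union of the four lines in $X\setminus(\C^*)^2$. The form $dx\wedge dy$ trivializes $\omega_X(H)$. The residue sequence of $\bar C$ \cite[Ch.~II]{bhpv} therefore gives
\[
0\to\cO(R)\to\omega_X(H+\bar C)\otimes\cO(R)\to\omega_{\bar C}(H)\otimes\cO(R)\to0.
\]
Holomorphic forms on the normalization are sections of the dualizing sheaf $\omega_{\bar C}$, and the pullback of $H$ is at least $P$. So $\beta$ is a section of the last sheaf. Since $H^1(X,\cO(R))=0$, it is the residue of $p\,dx\wedge dy/\mu$ for some $p\in B_{R+\Lambda_\mu}\subseteq B_{R+\Lambda}$. This residue is $p\vartheta/\chi$. The second claim follows by taking $\beta=\phi\vartheta$.
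\end{proof}

\begin{lem}\label{lem:reduce}
Let $\Sigma\subset S_i$ be finite, and let $G_0\le G$ be divisors supported on $\Sigma$ with $\deg(G_0-\Sigma)>2g_i-2$. If $\beta\in\cM(G)$ has no residues outside $G_0^+$, then $\beta=\beta_0+d\phi$ with $\beta_0\in\cM(G_0)$ and $\phi\in\cL(G-\Sigma)$.
\end{lem}
\begin{proof}
At $\xi\in\Sigma$, write $\beta=\sum b_nt^n\,dt$ in a local coordinate, and put $\phi_\xi=\sum_{n\ne-1}b_nt^{n+1}/(n+1)$. The degree assumption gives $H^1(S_i,\cO(G_0-\Sigma))=0$ \cite[\S17]{forster}. So there is a meromorphic function $\phi$, holomorphic off $\Sigma$, with $\ord_\xi(\phi-\phi_\xi)\ge1-G_0(\xi)$ for all $\xi\in\Sigma$. Since $\ord_\xi\phi_\xi\ge1-G(\xi)$, we have $\phi\in\cL(G-\Sigma)$. Near $\xi$,
\[
\beta-d\phi=b_{-1}\,dt/t-d(\phi-\phi_\xi).
\]
This has order at least $-G_0(\xi)$, because $b_{-1}=0$ unless $G_0(\xi)\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:window}}
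We may assume that $f$ is nonconstant, and we take $\mu=\mu_0$. A real algebraic curve on the torus is a finite union of points and analytic arcs \cite[Ch.~9]{bcr}. Let $\gamma$ be the sum of the oriented boundaries of the regions of $f$, weighted by their amplitudes. It is a cycle, and the coefficient of each arc is the jump of $f$ across it. By Stokes' theorem, $\int f\,d\beta=\int_\gamma\beta$ for smooth 1-forms $\beta$ on the torus. The hypothesis therefore gives
\begin{equation}\label{eq:moments}
\int_\gamma\nu p\,\vartheta=-\sum_l\hat p[l]\,\widehat{\nu\,\partial f}[-l]=0\qquad\text{for all }p\in B_{-k_0+4\Lambda}.
\end{equation}

Lift $\gamma$ to chains $\gamma_i$ on the surfaces $S_i$. Each $\gamma_i$ is nonzero, by the definition of $\mu_0$, and its support $|\gamma_i|$ avoids $P$. Since $\gamma$ is a cycle, the boundary of $\gamma_i$ lies over singular points of $C$, where $\chi=0$.

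Suppose, for a contradiction, that $\nu$ is not identically zero on some $S_i$. On this component put
\[
R=-k_0+3\Lambda,\qquad G_0=D_R+P-\dv(\nu\chi),\qquad\Sigma=P\cup\{\nu\chi=0\}.
\]
We have $\deg G_0=3\Delta_i+|P\cap S_i|>0$, so $G_0^+$ is a nonempty subset of $P$. Since $\nu\chi\in B_{2\Lambda}$, we also have $\deg(G_0-\Sigma)\ge\Delta_i>2g_i-2$.

\emph{Step 1: $\int_{\gamma_i}\beta=0$ for all $\beta\in\cM(G_0)$.}
Extend $\beta/(\nu\chi)$ by zero to the other components of $S$. The result lies in $\cM(D_R+P)$. Lemma \ref{lem:adjoint} gives $p\in B_{-k_0+4\Lambda}$ such that $\nu p\vartheta$ equals $\beta$ on $S_i$ and vanishes on the other components. Now apply \eqref{eq:moments}.

\emph{Step 2: $\int_{\gamma_i}\beta=0$ for all meromorphic $\beta$ that are holomorphic off $G_0^+$.}
Apply Lemma \ref{lem:reduce} with a divisor $G$ that is large on $G_0^+$ and zero elsewhere. We get $\beta=\beta_0+d\phi$, where $\phi$ is holomorphic off $G_0^+$ and vanishes on $\Sigma\setminus G_0^+$. The last set contains the boundary of $\gamma_i$. Hence $\int_{\gamma_i}d\phi=0$, and Step 1 applies to $\beta_0$.

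\emph{Step 3: some component $U$ of $S_i\setminus|\gamma_i|$ contains no point of $G_0^+$.}
The curve $S_i^\circ=S_i\setminus G_0^+$ is affine, so its regular functions take arbitrary values on any finite set. Applying Step 2 to their differentials shows that $\gamma_i$ is a cycle. Every class in $H^1(S_i^\circ,\C)$ is represented by a regular algebraic 1-form \cite{groth}. So Step 2 also shows that $\gamma_i$ bounds a finite 2-chain in $S_i^\circ$. The multiplicity of this chain is constant on each component of $S_i\setminus|\gamma_i|$ and vanishes near $G_0^+$. It is not zero everywhere, since $\gamma_i\ne0$.

\emph{Step 4: contradiction.}
The involution $\tau(z)=(1/\bar z_1,1/\bar z_2)$ fixes the torus pointwise. The irreducible curve underlying $S_i$ contains an arc of the torus, so it is invariant under $\tau$. Thus $\tau$ lifts to an antiholomorphic involution of $S_i$. Its fixed set $S_i^{\mathbb R}$ is a disjoint union of circles and contains $|\gamma_i|$. By Klein's classification \cite{gh}, either $S_i\setminus S_i^{\mathbb R}$ is connected, or it consists of two halves that are exchanged by $\tau$ and each have boundary $S_i^{\mathbb R}$.

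By Step 3 and $G_0^+\ne\emptyset$, the set $S_i\setminus|\gamma_i|$ is disconnected. So the second case holds, $|\gamma_i|=S_i^{\mathbb R}$, and $U$ is one of the halves. Write $\deg_U$ for the degree of the part of a divisor that lies in $U$. We make three observations.
\begin{itemize}
\item The divisor $D_\Lambda$ is $\tau$-invariant, because $\Lambda=-\Lambda$. Hence $\deg_UD_\Lambda=\Delta_i/2$.
\item The divisor $\dv(\nu\chi)+2D_\Lambda$ is effective of degree $2\Delta_i$. Hence $\deg_U\dv(\nu\chi)\le\Delta_i$.
\item We have $\deg_U\dv z^{k_0}=0$. This is trivial if $k_0=0$. Otherwise, the boundary of $U$ maps into $E(f)\subset(0,1)^2$, where $x$ and $y$ are single-valued, and the argument principle applies.
\end{itemize}
Since $D_R=3D_\Lambda+\dv z^{k_0}$, we obtain $\deg_UG_0\ge\frac32\Delta_i-\Delta_i>0$. So $U$ meets $G_0^+$, contradicting Step 3. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:corner}}
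View an array $v$ as the linear functional $z^{-k}\mapsto v[k]$, and rename $-Q$ as $Q$. Then each $v\in V$ is a functional on $B_Q$. It vanishes on every $B_{W_c}$. By \eqref{eq:ann}, it also vanishes on $\partial_xp$ and $\partial_yp$ for every multiple $p\in B_Q$ of $\mu$. Put
\[
\cN=\{p\in B_Q:\ v(\partial p)=0\text{ for all }v\in V\},\qquad\cN_S=\{p\vartheta|_S:\ p\in\cN\}.
\]
The space $\cN$ contains each $B_{W_c}$ and all multiples of $\mu$ in $B_Q$. Since $\mu$ is square-free, a polynomial $p\in B_Q$ lies in $\cN$ if and only if $p\vartheta|_S\in\cN_S$. The operator $\partial$ multiplies $z^k$ by $j2\pi(k_1+jk_2)$, so $\partial B_Q$ has codimension at most one in $B_Q$. It therefore suffices to show that $\cN$ has codimension at most $3\kappa$.

Write $W_c=k_c+5\Lambda$, where the points $k_c$ are the corners of $Q\ct5\Lambda$.

\emph{Step 1: $B_Q=\cN+\chi^3B_{Q:3\Lambda}$.}
The sections $\mu$ of $\cO(\Lambda_\mu)$ and $\chi^3$ of $\cO(3\Lambda)$ have no common component, so they cut out a finite subscheme $Z$ of $X$. Let $R$ be a rectangle containing a translate of $4\Lambda$. The Koszul resolution of $\cO(R)|_Z$ consists of line bundles of nonnegative bidegree. Hence the restriction map $B_R\to H^0(Z,\cO(R))$ is onto, with kernel $\mu B_{R:\Lambda_\mu}+\chi^3B_{R:3\Lambda}$.

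The four monomials $z^{k_c}$ have no common zero as sections of $\cO(Q\ct5\Lambda)$. Since $Z$ is finite, every element of $H^0(Z,\cO(Q))$ has the form $\sum_cz^{k_c}\sigma_c$ with $\sigma_c\in H^0(Z,\cO(5\Lambda))$. Using the previous paragraph with $R=5\Lambda$ and with $R=Q$, we get
\[
B_Q=\sum_cB_{W_c}+\mu B_{Q:\Lambda_\mu}+\chi^3B_{Q:3\Lambda}.
\]

\emph{Step 2: two families of forms in $\cN_S$.}
Put $\Sigma=P\cup\{\chi=0\}$ and
\[
G=D_{Q:3\Lambda}+P-3\dv\chi,\qquad G_c=D_{k_c+2\Lambda}+P-3\dv\chi.
\]
A linear function on a rectangle is maximal at a corner, so $G=\max_cG_c$. We claim that
\begin{equation}\label{eq:families}
\cM(G_c)\subseteq\cN_S\quad(1\le c\le4),\qquad d\,\cL(G-\Sigma)\subseteq\cN_S.
\end{equation}
If $\beta\in\cM(G_c)$, Lemma \ref{lem:adjoint} applied to $\beta/\chi^3$ gives $\beta=\chi^2p\vartheta$ with $p\in B_{k_c+3\Lambda}$. Since $\chi^2p\in B_{W_c}$, the first inclusion follows.

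If $\phi\in\cL(G-\Sigma)$, then $\phi/\chi^3\in\cL(D_{Q:3\Lambda})$. By Lemma \ref{lem:adjoint}, $\phi=\chi^2\eta$ on $S$ for some $\eta\in B_{Q:2\Lambda}$. On $(\C^*)^2$ we have $d(\chi^2\eta)=\chi\,\sigma$, where the form $\sigma=2\eta\,d\chi+\chi\,d\eta$ has coefficients in $B_{Q:\Lambda}$. Put $\zeta=\sigma(\partial)\in B_{Q:\Lambda}$. The form $\chi\sigma-\zeta\,d\mu$ annihilates $\partial$, so it equals $p\vartheta$ for some $p\in B_Q$. Thus
\[
p\vartheta=d(\chi^2\eta-\zeta\mu)+\mu\,d\zeta.
\]
Restricting to $S$ gives $p\vartheta=d\phi$. Taking the exterior derivative on $(\C^*)^2$ gives
\[
\partial p=\partial_x(\mu\,\partial_y\zeta)-\partial_y(\mu\,\partial_x\zeta).
\]
Every $v\in V$ annihilates the right-hand side. So $p\in\cN$, which proves \eqref{eq:families}.

\emph{Step 3: residues.}
Fix a component $S_i$. On it, $\deg(G_c-\Sigma)\ge2\Delta_i-\Delta_i>2g_i-2$. Residues map $\cM(G)$ into the space of vectors that are indexed by $G^+=\bigcup_cG_c^+$ and have sum zero. By Lemma \ref{lem:reduce} and \eqref{eq:families}, the kernel of this map lies in $\cN_S$.

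Every zero-sum vector supported on one set $G_c^+$ is the residue vector of a form with simple poles \cite[\S18]{forster}. Applying Lemma \ref{lem:reduce} with the divisors $G_c\le\max(G_c,0)$, we may replace that form by one in $\cM(G_c)\subseteq\cN_S$ with the same residues. These vectors span a subspace of codimension at most $3$ among all zero-sum vectors. Indeed, a linear functional annihilating them is a function on $G^+$ that is constant on each of the four sets $G_c^+$, taken modulo constants.

Summing over the components, $\cN_S\cap\cM(G)$ has codimension at most $3\kappa$ in $\cM(G)$. Finally, $p\vartheta\in\cM(G)$ for every $p\in\chi^3B_{Q:3\Lambda}$. By Step 1, $\cN$ has codimension at most $3\kappa$ in $B_Q$. \hfill$\square$

\section{Appendix B: Proof of Main Theorem}

\subsection{Proof of Lemma \ref{lem:count}}
We use the following bound \cite[Theorem 1.1]{rbg}. Given $M$ polynomials of degree at most $d$ in $N$ variables over a field, record at each point which of them vanish. The number of distinct patterns obtained is at most $\binom{Md+N}{N}\le(Md+1)^N$.

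Let $h$ be as in the lemma, with minimal polynomial $\mu_0$. We record the following discrete data:
\begin{itemize}
\item the rectangle $\Lambda_{\mu_0}\subseteq\Lambda$, and an index $l$ with $\hat\mu_0[l]\ne0$;
\item the set $Z_1$ of the $s$ points of the corner windows where $\hat h\ne0$;
\item a set $Z_2\subseteq Q$ of at most $3\kappa+1$ points outside the corner windows, such that no nonzero element of the space $V$ for $\mu_0$ vanishes on $Z_2$.
\end{itemize}
The set $Z_2$ exists by Lemma \ref{lem:corner}. There are at most $|Q|^{3+s+2(3\kappa+1)}$ possibilities for these data. Fix one of them, and let $u$ be the restriction of $\hat h$ to $Z_1\cup Z_2$. It has at most $s+3\kappa+1$ entries. We show that, up to a nonzero factor, $\hat h|_Q$ is given by fixed polynomials in $(u,\bar u)$.

Build $\cT(\hat h)$ from $W_1$ with filter support $\Lambda$, and let $T$ be its submatrix of columns indexed by $\Lambda_{\mu_0}$. The entries of $T$ are linear in $u$. By Corollary \ref{cor:window}(ii), the nullspace of $T$ is spanned by $\hat\mu_0$. So the adjugate of $T^*T$ is a positive multiple of $\hat\mu_0\hat\mu_0^*$. Its column $l$ is a nonzero multiple of $\hat\mu_0$, and the entries of this column are polynomials in $(u,\bar u)$ of degree at most $2|\Lambda|$.

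Insert this column as the filter in \eqref{eq:ann}, and append the equations that prescribe the values of $v$ on the corner windows and on $Z_2$. This gives a linear system $Av=b$ that is solved by $v=\hat h|_Q$. By the choice of $Z_2$, the matrix $A$ has full column rank. Hence
\[
\det(A^*A)\;\hat h|_Q=\operatorname{adj}(A^*A)\,A^*b,\qquad\det(A^*A)\ne0.
\]
The right-hand side consists of $|Q|$ polynomials in $(u,\bar u)$ of degree at most $4|\Lambda||Q|\le4|Q|^2$. They depend only on the discrete data, and their zero pattern is that of $\hat h|_Q$. Treating $u$ and $\bar u$ as independent variables, the number of patterns is at most
\[
(4|Q|^3+1)^{2(s+3\kappa+1)}\le|Q|^{8(s+3\kappa+1)}.
\]
The total is at most $|Q|^{9s+30\kappa+13}\le|Q|^{50(s+\kappa)}$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:nested}}
Put $e_i=\lfloor n_i/(4Lw_i)\rfloor$, so that $e_i\ge n_i/(8Lw_i)$. For $0\le l\le L$, obtain $Q_l$ from $\Gamma$ by removing $le_iw_i$ layers from both ends in direction $i$, for $i=1,2$. The sides of $Q_L$ are at least $n_i/2$. So $Q_L$ contains at least $|\Gamma|/(16w)$ disjoint translates of $5\Lambda$, and
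\[
|Y\cap Q_L|\ge\frac{|\Gamma|}{16w}\ge2^{-L}|Y\cap Q_0|.
\]
Hence $|Y\cap Q_l|\le2|Y\cap Q_{l+1}|$ for some $l<L$.

For integers $0\le a_i<e_i$, remove a further $a_iw_i$ layers from both ends of $Q_l$ in direction $i$. This gives $e_1e_2$ rectangles, each containing $Q_{l+1}$. Their corner windows are pairwise disjoint subsets of $Q_l$. So one of these rectangles, say $Q$, satisfies
\[
s\le\frac{2|Y\cap Q_{l+1}|}{e_1e_2}\le128L^2w\,\frac{|Y\cap Q|}{|\Gamma|}.
\]
Since $Q\supseteq Q_L$, the other bound holds as well. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{eq:classes}, it suffices to show that $\Omega$ meets $\operatorname{supp}\hat h$ for every nonzero $h\in\cF_{2\Lambda,2\kappa}$. We apply the preceding results with $2\Lambda$ and $2\kappa$ in place of $\Lambda$ and $\kappa$. Then $w_i=20K_i+1$, $w\le100|\Lambda|$ and $L=O(\log|\Lambda|)$. A fixed set $Y\subseteq\Gamma$ is missed by $\Omega$ with probability at most $\exp(-\theta m|Y|/|\Gamma|)$.

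Suppose first that $\alpha<50L$. Then $|\Gamma|\le2500L^2|\Lambda|$. For large $c$, the probability that $\Omega$ misses some point of $\Gamma$ is at most $|\Gamma|e^{-\theta m/|\Gamma|}\le|\Gamma|^{-2}$. Since $\Gamma$ contains a translate of $8\Lambda$, Corollary \ref{cor:window}(i) finishes this case.

Now let $\alpha\ge50L$, so that $n_i\ge4Lw_i$. Let $h\in\cF_{2\Lambda,2\kappa}$ be nonzero. By Corollary \ref{cor:window}(i), the set $Y=\Gamma\cap\operatorname{supp}\hat h$ satisfies the hypothesis of Lemma \ref{lem:nested}. That lemma gives a rectangle $Q$ and a count $s\ge1$ with
\[
\frac{|Y\cap Q|}{|\Gamma|}\ge\frac1{32w}+\frac{s}{256L^2w}.
\]
There are at most $|\Gamma|^2$ rectangles $Q$. For given $Q$ and $s$, Lemma \ref{lem:count} leaves at most $|\Gamma|^{50(s+2\kappa)}$ possibilities for $Y\cap Q$. The probability that $\Omega$ misses one of these sets is therefore at most
\[
\sum_{s\ge1}|\Gamma|^{2+50(s+2\kappa)}\exp\Big(-\frac{\theta m}{32w}-\frac{\theta m\,s}{256L^2w}\Big).
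\]
If $c$ is large enough, \eqref{eq:main} gives both
\[
\frac{\theta m}{32w}\ge(100\kappa+4)\log|\Gamma|\qquad\text{and}\qquad\frac{\theta m}{256L^2w}\ge51\log|\Gamma|.
\]
The sum is then at most $|\Gamma|^{-2}\sum_{s\ge1}|\Gamma|^{-s}\le|\Gamma|^{-2}$. \hfill$\square$

\section{Appendix C: Lower Bounds}

\emph{Proof of Proposition \ref{prop:lower}(a).}
Let $\mu=\cos2\pi K_1x+\cos2\pi K_2y+\frac32$, and let $f$ be the indicator of $\{\mu<0\}$. The curve $\mu=0$ is the fiber product of two connected branched coverings of the sphere, with finite critical values $\{\pm1\}$ and $\{-\frac32\pm1\}$. These sets are disjoint, so the monodromy group is a product of two transitive groups. Hence $\mu$ is irreducible.

The set $\{\mu<0\}$ consists of the $n$ translates $U+(a/K_1,b/K_2)$ of one oval $U$, for $0\le a<K_1$ and $0\le b<K_2$. Each lies strictly inside the square. For $l\in\Z^2$, put
\[
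h_l=\sum_{a,b}e^{j2\pi(l_1a/K_1+l_2b/K_2)}\,1_{U+(a/K_1,b/K_2)}.
\]
Then $f+h_l\in\cF_{\Lambda,1}$, and $\hat h_l$ is supported on the coset $l+(K_1\Z\times K_2\Z)$. Uniqueness therefore requires $\Omega$ to meet all $n$ cosets.

Under any sampling distribution, at least $n/2$ cosets have probability at most $2/n$. For $m\le\frac14n\log n$, the expected number of missed cosets is at least $\frac n2(1-2/n)^m$, which tends to infinity. The events of missing two given cosets are negatively correlated, so the variance is at most the mean. Chebyshev's inequality finishes the proof.

\emph{Proof of (b).}
The expected number of draws on the axis $k_2=0$ is at most $K_1$. So with probability at least $1/2$ there are fewer than $2K_1$ of them. The images that are constant between the zeros of $\sin2\pi K_1x$ form a subspace of $\cP_\Lambda$ of dimension $2K_1$. Their Fourier coefficients are supported on that axis, so some nonzero element has vanishing samples.

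\emph{Proof of (c).}
The number of draws in a row $\{k_2=\text{const}\}$ is binomial with mean at most $K_1/6$. It reaches $2K_1-1$ with probability at most $(e/6)^{2K_1-1}\le2^{-K_1}$. Suppose that no row does. Interpolate the data in each row by a polynomial in $k_1$ of degree at most $2K_1-3$, and call the resulting array $v$. In each row, $k_1v$ and $k_2v$ are polynomials of degree at most $2K_1-2$. So they are annihilated by the filter $(1-z_1)^{2K_1-1}$. This filter has $(\ell_1-2K_1+1)\ell_2$ linearly independent shifts inside $\Lambda_1$. By \eqref{eq:rank}, $\operatorname{rank}\cT(v)\le(2K_1-1)\ell_2<r$. \hfill$\square$

\end{document}
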